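\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ua{{\underline a}}
\def\ub{{\underline b}}
\def\ux{{\underline x}}
\def\uy{{\underline y}}
\def\hf{{\hat{f}}}
\def\hI{{\hat{I}}}
\def\hmu{{\hat{\mu}}}
\def\R{{\mathbb R}}
\def\GR{{\mathcal{GR}}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\dist}{dist}
\newcommand{\thr}[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Typical path components: a short proof]{Typical path components
in tent map inverse limits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland, de Carvalho and Hall proved that almost every point in the
inverse limit of a core tent map has a path component which is a line,
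dense and of infinite length in both directions. They also showed that
such points are residual or meager according as the critical orbit is
non-dense or dense. We give a short, self-contained proof based on two
conditions on the coordinates of a point. The first yields a formula for
its path component, and the second makes it an endpoint. All that is
needed of the invariant density is that it is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_s$ be the tent map of slope $s$ on its core $I_s$, and let $\hf_s$
be its natural extension, acting on the inverse limit $\hI_s$. The local
topology of $\hI_s$ can be very intricate. If the critical orbit is dense,
no point has a neighborhood which is a Cantor set of
arcs~\cite{bruin,raines}, and for a residual set of slopes every open set
contains copies of all the other spaces in the family~\cite{BBD}.

Boyland, de Carvalho and Hall~\cite{BCH} showed that almost every path
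component is nevertheless as simple as possible. In their terminology, a
point is \emph{globally leaf regular} if its path component is the image
of a continuous injection $\sigma\colon\R\to\hI_s$ for which all the rays
$\sigma([a,\infty))$ and $\sigma((-\infty,a])$ are dense and of infinite
length. The set of these points is denoted $\GR$. The purpose of this note
is to give a simpler proof of their main theorem.

\begin{theorem}[Boyland, de Carvalho, \& Hall]\label{main}
The following hold for every $s\in(\sqrt2,2]$.
\begin{enumerate}[(a)]
\item Almost every point of $\hI_s$ belongs to $\GR$, for the natural
extension $\hmu$ of the absolutely continuous invariant probability
measure of~$f_s$.

\item When $f_s$ has a non-dense critical orbit, some dense $G_\delta$
subset of $\hI_s$ is contained in $\GR$.

\item When $f_s$ has a dense critical orbit, some dense $G_\delta$ subset
of $\hI_s$ is disjoint from $\GR$. It can be chosen so that each of its
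points has a dense $\hf_s$-orbit, and has a path component which is either
trivial or, locally at that point, homeomorphic to $[0,1)$.
\end{enumerate}
\end{theorem}

The proof compares the coordinates $x_n$ of a point with the scale
$s^{-n}$. If they keep far enough from the critical point and the ends of
the core, then the path component is obtained by moving each $x_n$ at
speed $s^{-n}$ (Lemma~\ref{line}). Parts (a) and~(b) follow from this, the
first by summing a geometric series. If instead $x_n$ is sometimes much
closer than $s^{-n}$ to an end of the core, then there is no room for a
continuum to extend on both sides of the point (Lemma~\ref{end}). This
gives~(c).

The original proof, which to our knowledge is the only one in the
literature, proceeds through decompositions of arcs and the structure of
boxes. For~(a) it constructs measures on the fibers of $\hI_s\to I_s$,
proves that they are holonomy invariant, identifies them with the
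disintegration of $\hmu$, produces a box of positive measure, and applies
ergodicity. It also relies on the classification of path components, a
lemma of Barge, Brucks and Diamond~\cite{BBD}, and the theorem of Bruin
and Raines mentioned above. None of these is used here. Apart from
textbook topology and measure theory, we quote only the boundedness of the
invariant density~\cite{LY}. We do not recover the fiber measures, which
have further applications in~\cite{BCH2}.

Several of the ideas have earlier sources. The use of infinitely many
backward returns to arcs of a definite size is taken from~\cite{BCH},
which draws on Su~\cite{su}, and our proof of~(b) is essentially the one
given there. Pulling back an interval along an orbit which approaches the
critical set slowly is the standard construction of local unstable
manifolds; for interval maps see Ledrappier~\cite{led} and
Dobbs~\cite{dobbs}. Constant slope makes that construction explicit and
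global. Lemma~\ref{end} is a quantitative relative of the endpoint
criteria of Barge and Martin~\cite{BM} and Bruin~\cite{bruin}, and of
\cite[Lemma~7]{BBD}; see also~\cite{AABC,AC}.

\section{Basic topology and notation}

Fix $s\in(\sqrt2,2]$ and drop it from the notation. In an affine
coordinate the core is $I=[0,1]$ and
\[
  f(x)=1-s|x-c|,\qquad c=1-1/s .
\]
The map $f$ is onto and $s$-Lipschitz, with $f(c)=1$ and $f(1)=0$. Thus
the set $C=\{0,c,1\}$ lies in $\orb(c)=\{f^n(c):n\ge0\}$.

The compact space $\hI$ consists of the \emph{threads}
$\ux=\thr{x_0,x_1,\dots}$ with $f(x_{n+1})=x_n$, and has the metric
$d(\ux,\uy)=\sum_n 2^{-n}|x_n-y_n|$. The natural extension is the
homeomorphism with $\hf^{-1}(\ux)=\thr{x_1,x_2,\dots}$. Put
$\pi_n(\ux)=x_n$, and $A_n=\pi_n(A)$ for $A\subseteq\hI$. Each $\pi_n$ is
onto, and the sets $\pi_n^{-1}(W)$, with $W$ an open interval of~$I$, form
a base for the topology. In particular, a set $A$ with $A_n=I$ for all $n$
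is dense. The length of an interval $J$ is written $|J|$.

The next two lemmas are standard.

\begin{lemma}\label{leo}
For each $\epsilon>0$ there is an $N(\epsilon)$ such that $f^n(J)=I$
whenever $n\ge N(\epsilon)$ and $J\subseteq I$ is an interval with
$|J|\ge\epsilon$.
\end{lemma}

\begin{proof}
If $c$ lies in both $J$ and $f(J)$, then $f(J)\supseteq[c,1]$ and
$f^2(J)=I$. Otherwise at most one of the two applications of $f$ folds the
interval, and $|f^2(J)|\ge(s^2/2)|J|$. Since $s^2/2>1$, we can take
$N(\epsilon)=2j$ for any $j\geq1$ with $(s^2/2)^j\epsilon>1$.
\end{proof}

\begin{lemma}\label{shrink}
If $A$ is the image of a path in $\hI$, then $|A_n|\to0$.
\end{lemma}

\begin{proof}
Cut the path into finitely many pieces, say $q$, none of which is mapped
onto $I$ by $\pi_0$. If $|A_n|\ge\epsilon$, then some piece has
$\pi_n$-image of length at least $\epsilon/q$. As $\pi_0=f^n\circ\pi_n$,
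Lemma~\ref{leo} forces $n<N(\epsilon/q)$.
\end{proof}

\section{A criterion for global leaf regularity}

\begin{definition}[The sets $G_\epsilon$ and $R_\epsilon$]
For $\epsilon>0$, let
\[
  G_\epsilon=\{\ux\in\hI:\dist(x_k,C)\ge\epsilon s^{-k}
     \text{ for all }k\ge0\},
\]
and let $R_\epsilon$ be the set of $\ux$ such that
$\hf^{-n}(\ux)\in G_\epsilon$ for infinitely many $n\ge0$.
\end{definition}

\begin{lemma}\label{line}
$R_\epsilon\subseteq\GR$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $\ux\in R_\epsilon$. Call $n\ge0$ \emph{good} if
$\hf^{-n}(\ux)\in G_\epsilon$, that is, if
$\dist(x_m,C)\ge\epsilon s^{n-m}$ for all $m\ge n$. Starting from the
first good index, choose numbers $v_m=\pm s^{-m}$ inductively so that
$f'(x_{m+1})\,v_{m+1}=v_m$.

\smallskip
\emph{The line.} Suppose that $n$ is good, $m\ge n$, and
$|t|\le\epsilon s^n$. Then $|tv_m|\le\dist(x_m,C)$, so $x_m+tv_m$ lies in
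whichever of $[0,c]$ and $[c,1]$ contains $x_m$. The same holds for $m+1$,
and so
\begin{equation}\label{affine}
  f(x_{m+1}+tv_{m+1})=x_m+tv_m .
\end{equation}
There are arbitrarily large good $n$. Hence for each $t\in\R$ there is a
unique thread $\sigma(t)$ with
\[
  \sigma(t)_m=x_m+tv_m\qquad\text{for all large }m .
\]
By \eqref{affine}, this formula holds for all $m\ge n$ as soon as $n$ is
good and $|t|\le\epsilon s^n$. The map $\sigma\colon\R\to\hI$ is therefore
continuous and injective, and $\sigma(0)=\ux$.

\smallskip
\emph{The line is the whole path component.} Let $A$ be the image of a
path starting at $\ux$. By Lemma~\ref{shrink} there is a good $n$ with
$|A_n|<\epsilon$. Put $T=\epsilon s^n$. Then $A_n$ contains neither of the
points $x_n\pm Tv_n$, so by \eqref{affine} $A_m$ contains neither of the
points $x_m\pm Tv_m$, for any $m\ge n$. Being connected and containing
$x_m$, the set $A_m$ lies between these two points. Thus each $\uy\in A$
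has $y_m=x_m+t_mv_m$ with $|t_m|<T$ for $m\ge n$. Now \eqref{affine} gives
$t_{m+1}=t_m$, and $\uy=\sigma(t_n)$.

\smallskip
\emph{The rays are dense and infinite.} Let $S=\sigma([a,\infty))$. For
every large good $n$, the set $S_n$ contains the interval
$\{x_n+tv_n:\epsilon s^n/2\le t\le\epsilon s^n\}$, of length $\epsilon/2$.
Given $k$, choose such an $n$ with $n\ge k+N(\epsilon/2)$. Then
$S_k=f^{n-k}(S_n)=I$, so $S$ is dense. Finally, for good $n$ and
$|t|\le\epsilon s^n$ we have $\pi_0(\sigma(t))=f^n(x_n+tv_n)$, which is
piecewise affine in $t$ with slopes $\pm1$. Since $\pi_0$ does not
increase distances, $\sigma([a,b])$ has length at least $b-a$, and $S$ has
infinite length. The rays $\sigma((-\infty,a])$ are treated by reversing
the sign of~$t$.
\end{proof}

\begin{remark}
In \cite{BCH} the length of an arc is measured by the variation of $\pi_0$
along it. In that normalization $\sigma([a,b])$ has length exactly $b-a$.
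\end{remark}

\section{Typical in topology}

\subsection{Endpoints}

\begin{definition}[Endpoint]
A point $\ux\in\hI$ is an \emph{endpoint} if any two compact connected
subsets of $\hI$ which contain $\ux$ are nested.
\end{definition}

\begin{lemma}\label{end}
If $\liminf_n s^nx_n=0$, then $\ux$ is an endpoint.
\end{lemma}

\begin{proof}
Suppose that $A$ and $B$ are compact connected sets containing $\ux$, and
that $\ua\in A\setminus B$ and $\ub\in B\setminus A$. As $A$ and $B$ are
closed, there are $k$ and $\delta>0$ such that $\dist(a_k,B_k)$ and
$\dist(b_k,A_k)$ are both at least $\delta$. Since $f$ is $s$-Lipschitz,
\[
  \dist(a_n,B_n)\ge\delta s^{k-n}\quad\text{and}\quad
  \dist(b_n,A_n)\ge\delta s^{k-n}\qquad(n\ge k).
\]
The intervals $A_n$ and $B_n$ both contain $x_n$. Therefore $a_n$ and
$b_n$ are on opposite sides of $x_n$, since otherwise the nearer of them
would lie in both intervals. One of them is thus at least $\delta s^{k-n}$
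to the left of $x_n$. So $s^nx_n\ge\delta s^k$ for all $n\ge k$, contrary
to the hypothesis.
\end{proof}

\begin{lemma}\label{terminal}
Let $\ux$ be an endpoint. Then $\ux\notin\GR$. Moreover, either the path
component of $\ux$ is $\{\ux\}$, or its path component in every
sufficiently small open neighborhood is homeomorphic to $[0,1)$, with
$\ux$ corresponding to~$0$.
\end{lemma}

\begin{proof}
No continuous injection $\sigma\colon\R\to\hI$ has $\sigma(0)=\ux$,
because $\sigma([-1,0])$ and $\sigma([0,1])$ are not nested. Hence
$\ux\notin\GR$.

If the path component is not $\{\ux\}$, it contains an arc $A$ from $\ux$
to another point $\uy$. Let $U$ be any open neighborhood of $\ux$ which
omits $\uy$. The image of a path in $U$ starting at $\ux$ does not contain
$A$, so it is contained in $A$. The path component of $\ux$ in $U$ is
therefore the component of $\ux$ in $A\cap U$, which is a half-open subarc
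of $A$.
\end{proof}

\begin{remark}
Nestedness also describes the whole path component $P$ of an endpoint
$\ux$. Each $\uy\in P$ is joined to $\ux$ by a unique arc $A$ (a point if
$\uy=\ux$); put $w(\uy)=\sum_n2^{-n}|A_n|$. These arcs are nested, and $w$
is continuous and strictly increasing along each of them. So $w$ is
injective, and its inverse is a continuous bijection from $\{0\}$, $[0,b]$
or $[0,b)$ onto $P$, for some $b>0$.
\end{remark}

\subsection{Proof of Theorem~\ref{main}~(b) and~(c)}

We start with the usual transitivity argument. If $U=\pi_j^{-1}(W)$ is a
non-empty basic open set, then $\hf^n(U)=\pi_{j+n}^{-1}(W)$. For each $k$,
the $\pi_k$-image of this set is $f^{j+n-k}(W)=I$ when $n$ is large, by
Lemma~\ref{leo}. So $\hf^n(U)$ meets any given non-empty open set for all
large $n$. Consequently the open sets $\bigcup_{n\ge L}\hf^{n}(U)$ and
$\bigcup_{n\ge L}\hf^{-n}(U)$ are dense. Intersecting them over all
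$L\geq 1$ and all $U$ in a countable base gives, by Baire's theorem, a
dense $G_\delta$ set $Z$ of points whose forward and backward orbits each
visit every non-empty open set infinitely often.

For~(b), choose $\epsilon>0$ so that the open set
\[
  U=\{\ux\in\hI:\dist(x_0,\orb(c))>\epsilon\}
\]
is non-empty. If $\ux\in U$, $p\in C$ and $k\ge0$, then
$s^k|x_k-p|\ge|x_0-f^k(p)|>\epsilon$. Thus $U\subseteq G_\epsilon$, and
$Z\subseteq R_\epsilon\subseteq\GR$ by Lemma~\ref{line}.

For~(c), consider the open sets
\[
  E_L=\{\ux\in\hI: s^nx_n<1/L\text{ for some }n\ge L\},\qquad L\ge1 .
\]
Let $\pi_k^{-1}(W)$ be a non-empty basic open set. The orbit of
$0=f^2(c)$ is dense, so $f^j(0)\in W$ for some $j\ge L$, and any thread
with $x_{k+j}=0$ lies in $E_L\cap\pi_k^{-1}(W)$. Hence each $E_L$ is
dense, and $Z\cap\bigcap_LE_L$ is a dense $G_\delta$ set. Its points have
dense orbits and satisfy $\liminf_n s^nx_n=0$, so Lemmas~\ref{end}
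and~\ref{terminal} complete the proof.
\qed

\section{Typical in measure}

\subsection{Invariant measures}

Let $\mu$ be the absolutely continuous invariant probability measure of
$f$. Its natural extension $\hmu$ is the $\hf$-invariant Borel probability
measure on $\hI$ with $(\pi_k)_*\hmu=\mu$ for all $k$. We use the
following classical result~\cite[Theorem~1]{LY}.

\begin{theorem}[Lasota \& Yorke]
Let $g\colon[0,1]\to[0,1]$ be piecewise $C^2$ with $\inf|g'|>1$. Then $g$
has an absolutely continuous invariant probability measure, and every such
measure has a density of bounded variation.
\end{theorem}

In particular the density of $\mu$ is bounded by some constant $M$.

\subsection{Proof of Theorem~\ref{main}~(a)}

The $r$-neighborhood of $C$ in $I$ has Lebesgue measure at most $4r$.
Therefore
\[
  \hmu(\hI\setminus G_\epsilon)
  \le\sum_{k\ge0}\mu\{x\in I:\dist(x,C)<\epsilon s^{-k}\}
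  \le\frac{4Ms}{s-1}\,\epsilon .
\]
The set $R_\epsilon$ is the decreasing intersection of the sets
$\bigcup_{n\ge L}\hf^n(G_\epsilon)$, each of which has measure at least
$\hmu(G_\epsilon)$ by invariance. Hence
$\hmu(R_\epsilon)\ge\hmu(G_\epsilon)$, which tends to $1$ as
$\epsilon\to0$. So the Borel set $\bigcup_{j\ge1}R_{1/j}$ has full
measure, and it is contained in $\GR$ by Lemma~\ref{line}.
\qed

\begin{remark}
The same proof applies to any $f$-invariant Borel probability measure,
ergodic or not, for which $\log\dist(x,C)$ is integrable: the sum above
then tends to $0$ with $\epsilon$ by dominated convergence.
\end{remark}

\end{document}
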